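\documentclass[aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\begin{document}

\title{Limits on Closed Axion-Like Particle Walls as a Common Source of
Pulsar Timing Array and James Webb Space Telescope Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed domain walls seeded by inflationary fluctuations of an axion-like
particle (ALP) have been proposed as the origin of both the nanohertz
gravitational-wave background and the early massive galaxies seen by the
James Webb Space Telescope. We show that the black holes left by such walls
exclude this explanation. For scale-invariant fluctuations we prove an
inequality between the wall abundances on two scales, valid for any local,
scale-free formation criterion. It limits the signal to
$h^2\Omega_{\rm GW}\lesssim3\times10^{-13}$, four orders of magnitude below
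the data, for every ALP mass, decay constant and initial angle, even if the
walls radiate all their energy. For any log-concave spectrum, including
blue-tilted and peaked ones, producing enough seeds heavier than
$10^6M_\odot$ limits the signal to about $10^{-11}$. A common explanation
therefore needs a spectrum that steepens again between the two scales.
\end{abstract}
\maketitle

\section{Introduction}

Pulsar Timing Arrays (PTAs) find evidence for a gravitational-wave (GW)
background at nanohertz frequencies~\cite{NG,PTA}. The James Webb Space
Telescope (JWST) finds massive galaxy candidates and accreting black holes at
high redshift~\cite{JWST}, whose growth could be helped by primordial
seeds~\cite{LiuBromm}. An axion-like particle (ALP) offers a source for both.
Inflationary fluctuations carry the field over the top of its potential in
rare regions, which are later enclosed by domain walls~\cite{walls}. The
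heavier walls form primordial black holes (PBHs)~\cite{GVZ,DGV}. Using the GW
spectrum of Sakharov, Eroshenko and Rubin~\cite{SER}, Guo \emph{et
al.}~\cite{Guo} fitted the PTA and JWST data with one such wall population and
inferred a range of ALP couplings.

Several aspects of this scenario have been examined. Lattice simulations show
that walls with inflationary initial conditions are long
lived~\cite{Gonzalez}. Isocurvature constraints have been derived for axions
released by such walls~\cite{Kitajima} and for PBHs from axion
bubbles~\cite{Kasai}. Faria, Ferreira and Rompineve~\cite{Faria} computed the
relic abundance of the closed walls. Imposing the isocurvature limit on the
misalignment component, they found room for PBH dark matter fractions from
$10^{-2}$ to one. The large-scale fluctuations can also be suppressed by
modifying the spectrum~\cite{KK,Krasnov}. PBH production has been confronted
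with the PTA signal for a different source, a wall network destroyed by a
potential bias~\cite{biased}. To our knowledge, no ceiling on the GW signal of
the closed walls has been obtained over their whole parameter space.

In this work we derive such a ceiling. For heavy walls it follows from an
energy budget of the kind used by Phinney~\cite{Phinney}. The difficulty lies
with light walls, which can radiate without forming black holes. We show that
Gaussian statistics ties them to heavier walls that enter the horizon later.
This excludes the PTA interpretation of Refs.~\cite{SER,Guo} for
scale-invariant fluctuations. A second inequality excludes the joint
interpretation for every log-concave spectrum. Finally, an isocurvature bound
lowers the scale-invariant ceiling by four more orders of magnitude and closes
the large PBH fractions of Ref.~\cite{Faria} for degenerate vacua.

\section{Gravitational Waves and Seeds from a Single Wall Population}

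The potential $V=m_a^2F_a^2(1-\cos\theta)$ has degenerate vacua, separated by
walls of tension $\sigma=8m_aF_a^2$. Inflation leaves $\theta$ as a Gaussian
field with dimensionless spectrum $\mathcal P_\theta$ and mean $\theta_0$ over
the present Hubble volume. The distance from $\theta_0$ to the nearest maximum
of $V$ is $\delta\theta_\pi$. For a massless spectator,
$\mathcal P_\theta=\delta\theta_e^2$ with
$\delta\theta_e=H_{\rm infl}/(2\pi F_a)$.

We label a comoving wavenumber $k$, and the epoch at which $k=aH$, by
$N=\ln(k/H_0)$. We assume standard radiation domination and neglect changes in
the number of relativistic species, which give factors of order unity. With
$h=0.674$, $\Omega_rh^2=4.18\times10^{-5}$ and $\Omega_ch^2=0.120$, the
redshift and horizon mass at entry are
\begin{equation}
1+z=\frac{e^N}{\sqrt{\Omega_r}},\qquad
M_H=\frac{2.25\times10^{13}M_\odot}{(k\,{\rm Mpc})^2}.
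\end{equation}
The mass of a Hubble-sized wall, in units of $M_H$, is
\begin{equation}
\alpha=\frac{4\pi\sigma H^{-2}}{M_H}=\frac{\sigma}{M_{\rm pl}^2H}
\equiv e^{-2(N-N_c)} ,
\end{equation}
where $M_{\rm pl}$ is the reduced Planck mass. This defines the critical epoch
$N_c$. Walls that enter later, at $N<N_c$, dominate their Hubble patch.

Let $\Gamma(N)$ be the probability that a Hubble patch contains a wall at the
epoch $N$, evaluated without the self-gravity of the walls. We make two
physical assumptions about these patches.

The first concerns emission. The GW energy produced by the walls of one
e-fold, including that from any sound waves they launch, obeys
\begin{equation}
\frac{d\Omega_{\rm GW}}{dN}\le\eta\,\Omega_r\min(1,\alpha^p)\,\Gamma(N).
\label{emit}
\end{equation}
For $p=1$ this is energy conservation. An efficiency $\eta\simeq1$ then means
that the whole wall, or for $\alpha\ge1$ the whole patch, is converted into
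GWs. For $p=2$ it is the quadrupole scaling, in which a light wall radiates a
fraction of order $\alpha$ of its energy~\cite{SER,HKS}. No frequency spectrum
is assumed.

The second concerns collapse. For $\alpha\ge1$, a patch containing a wall
leaves on average a mass of at least $cM_H$ in black holes. Spherical
simulations give $c$ of order unity~\cite{DGV}. Asphericity is not expected to
prevent collapse, since such a wall lies within its Schwarzschild
radius~\cite{Faria}.\footnote{Patches crossed by a piece of a larger wall are
included in $\Gamma$, which lowers $c$. The ratio of the first-passage density
to Eq.~(\ref{rice}) gives the estimate
$c\sim\delta\theta_\pi/(N\delta\theta_e)$. This is of order unity for dilute
walls, and at least of order $1/N$ unless a wall spans the present horizon. We
keep $c$ free.} The PBH fraction of dark matter is then
$f_{\rm PBH}\ge c\,\Gamma\,(1+z)\Omega_r/\Omega_c$. If $B$ is an upper limit
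on $f_{\rm PBH}/c$, we have
\begin{equation}
\Gamma(N)\le e^{b-N}\quad(N\le N_c),
\label{pbh}
\end{equation}
with $b=\ln(B\Omega_c/\sqrt{\Omega_r})=3.32+\ln B$. We need this only for
$N\le40$, where the PBHs survive until today. Smaller walls reach the PTA band
only through their causal $f^3$ tail, which is suppressed by about
$e^{-45}$.

Our first result extends Eq.~(\ref{pbh}) to the light walls.
\emph{Suppose that $\mathcal P_\theta$ is constant, and that the presence of a
wall is decided by the initial field in a ball of comoving diameter $d/k$,
through a rule that is the same for all $k$ after rescaling. Then, for
$N>N'>\Delta$,}
\begin{equation}
\Gamma(N)\le\Gamma(N')^{(N'-\Delta)/(N-\Delta)},\quad \Delta=\ln d-0.42 .
\label{persist}
\end{equation}
The hypothesis covers any threshold on the field smoothed over a fixed
fraction of the horizon. It also covers the evolution of thin walls, whose
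equation of motion contains no scale in the radiation era. We take $d=30$, so
that $\Delta\simeq3$. Equation~(\ref{persist}) is a quantitative form of the
longevity seen in Ref.~\cite{Gonzalez}.

To prove it, we use the exact scale invariance of logarithmically correlated
fields~\cite{RV}. Inside the ball the covariance of $\theta$ is
\begin{equation}
\delta\theta_e^2\int_{H_0}^\infty\frac{dq}{q}\frac{\sin qr}{qr}
=\delta\theta_e^2\left[\tau+\ln\frac{d}{kr}\right],
\label{cov}
\end{equation}
where $\tau=N+1-\gamma_E-\ln d=N-\Delta$. Corrections are of order
$d^2e^{-2N}$ and are negligible at the epochs of interest. The logarithm is a
valid covariance on its own. Indeed, the Fourier transform of
$\max[\ln(R/r),0]$ is $4\pi[{\rm Si}(qR)-\sin qR]/q^3\ge0$. In the ball we may
therefore write
\begin{equation}
\theta(\mathbf x)=\theta_0+\delta\theta_eX+\psi(k\mathbf x),
\end{equation}
where $X$ is a Gaussian constant of variance $\tau$, and $\psi$ is independent
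of $X$ and has a distribution that does not depend on $k$. Averaging the rule
over $\psi$ gives
\begin{equation}
\Gamma(N)=\int g(X)\,\varphi_\tau(X)\,dX,\qquad0\le g\le1 ,
\end{equation}
with $\varphi_\tau$ the centered Gaussian density of variance $\tau$. The
function $g$ contains the wall dynamics and the dependence on $\theta_0$. It is
the same for all $N$.

We now apply the Neyman--Pearson argument~\cite{NP}. Let $\tau'=N'-\Delta$ and
choose $X_0$ so that $\Gamma(N')=\erfc(X_0/\sqrt{2\tau'})$. Let $g_*=1$ for
$|X|>X_0$ and $g_*=0$ otherwise. The ratio $\varphi_\tau/\varphi_{\tau'}$
increases with $|X|$. If $K$ is its value at $X_0$, then
$(g_*-g)(\varphi_\tau-K\varphi_{\tau'})\ge0$ everywhere. Since $g$ and $g_*$
have equal integrals against $\varphi_{\tau'}$, integration yields
\begin{equation}
\Gamma(N)\le\erfc\big(X_0/\sqrt{2\tau}\big).
\label{np}
\end{equation}
The function $E(v)=-\ln\erfc\sqrt v$ vanishes at $v=0$. It is concave, because
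\begin{equation}
\frac1{E'(v)}=\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{1+s/v}}
\end{equation}
increases with $v$. Hence $E(v\tau'/\tau)\ge(\tau'/\tau)E(v)$, and taking
$v=X_0^2/2\tau'$ turns Eq.~(\ref{np}) into Eq.~(\ref{persist}).

The GW ceiling follows by setting $N'=N_c$. Write $x=N-N_c>0$ and
$\beta=\Delta-b$. Equations~(\ref{pbh}) and (\ref{persist}) give
\begin{align}
\ln(\alpha\Gamma)&\le-2x-\frac{(\tau-x+\beta)(\tau-x)}{\tau}\nonumber\\
&=b-N+\frac{\beta x-x^2}{\tau}\le b-N+\frac{\beta_+^2}{4\tau},
\label{perefold}
\end{align}
where $\beta_+=\max(\beta,0)$. If $N_c\le\Delta$, the last bound follows from
$\alpha\le e^{-2\tau}$ alone. For $N\le N_c$, Eq.~(\ref{pbh}) gives the same
bound on $\Gamma$. We insert this in Eq.~(\ref{emit}) and integrate over
$N\ge N_1$. The total GW energy from all walls that enter before the
corresponding redshift $z_1$ satisfies
\begin{equation}
\Omega_{\rm GW}\le\frac{\eta B\,\Omega_c}{1+z_1}
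\exp\left[\frac{\beta_+^2}{4(N_1-\Delta)}\right].
\label{ceiling1}
\end{equation}
The exponential equals one for $B\ge1$. The bound holds already for $p=1$, and
it contains none of $m_a$, $F_a$, $\theta_0$, $H_{\rm infl}$ or the ALP
lifetime. Its scaling with $z_1$ cannot be improved: Eq.~(\ref{perefold}) is
saturated, for $B\ge1$, by walls at $N=N_c$ that saturate Eq.~(\ref{pbh}).

We next allow the spectrum to depend on scale. Here we use the standard
description of the walls at the epoch $N$ as the surface $\theta=\pi$ of the
field smoothed on that scale~\cite{Hindmarsh}. Keeping the modes with $q<k$,
define
\begin{equation}
\Sigma^2(N)=\int_0^N\mathcal P_\theta\,dN',\qquad
y(N)=\frac{\delta\theta_\pi^2}{2\Sigma^2(N)} .
\end{equation}
By the Rice formula, the mean area of this surface per unit volume is
$(2/\pi)\sqrt{\langle q^2\rangle/3}\,e^{-y}$~\cite{Ryden}, where
$\langle q^2\rangle$ is weighted with the smoothed spectrum. We accordingly
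set\footnote{The omitted constant, $0.12$ in units of the area of the Hubble
sphere, multiplies $\eta$ and $c$ alike. Equation~(\ref{ceiling2}) is linear in
$\eta$ and grows at most linearly in $1/c$, so the omission is conservative. We
keep the nearest maximum of $V$. The next one at most doubles $\Gamma$.}
\begin{equation}
\Gamma=Ae^{-y},\qquad A^2=\langle q^2\rangle/k^2\le1 .
\label{rice}
\end{equation}

A seed made by a wall cannot be much heavier than the horizon mass at the entry
of its domain. Seeds of mass $M_s\simeq M_H(k_s)$ thus need domains of radius
at least $1/k_s$. The volume fraction of such domains is at most
$\erfc\sqrt{y(N_s)}\le e^{-y(N_s)}$. A comoving seed density $n_s$ therefore
requires
\begin{equation}
y(N_s)\le y_s\equiv\ln\frac{3k_s^3}{4\pi n_s}.
\label{seed}
\end{equation}

Our second result is that the seeds then limit the GW signal.
\emph{Suppose that $\ln\Sigma^2$ is concave in $N$, that $p=2$, and that
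Eqs.~(\ref{rice}) and (\ref{seed}) hold. Then the walls with $N\ge N_1>N_s$
produce}
\begin{equation}
\Omega_{\rm GW}\le\eta\,\Omega_r\,e^{-\Phi(N_1)},\qquad
\Phi=\min_{0\le u\le1}G(u),
\label{ceiling2}
\end{equation}
\emph{where}
\begin{align}
G(u)&=L-u\left(L+y_s/e^2-3D\right)+u^2D,\\
D&=N-N_s,\quad L=N-b-\tfrac12\ln\left(1+\tfrac23y_s\right).\nonumber
\end{align}
The concavity holds whenever $\ln\mathcal P_\theta$ is concave in $\ln k$,
since the running integral of a log-concave function is
log-concave~\cite{Prekopa}. This includes all power laws, blue spectra that
flatten at high $k$~\cite{KK}, and log-normal peaks. It also holds if the
spectrum switches on during inflation and then decreases~\cite{Krasnov}, since
$\Sigma^2$ is then concave.

For the proof we first control the prefactor. Integration by parts gives
\begin{equation}
A^2(N)=1-2\int_0^\infty e^{-2s}\,\frac{\Sigma^2(N-s)}{\Sigma^2(N)}\,ds .
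\end{equation}
By concavity, the ratio in the integrand is nondecreasing in $N$ and is at most
$e^{-\lambda s}$, with $\lambda=d\ln\Sigma^2/dN$. It follows that
\begin{equation}
A\ \text{is nonincreasing},\qquad A^{-2}\le1+2/\lambda .
\label{pref}
\end{equation}
Moreover $\ln y$, and hence $y$, is convex and nonincreasing.

We claim that $\min(1,\alpha^2)\Gamma\le e^{-\Phi(N)}$ for every $N>N_s$. If
$N\le N_c$, Eq.~(\ref{pbh}) gives $\Gamma\le e^{b-N}\le e^{-G(0)}$. If
$N_c\le N_s$, then $\alpha^2\le e^{-4D}\le e^{-G(1)}$. It remains to treat
$N_s<N_c<N$. We put $x=N-N_c=uD$ and denote values at $N_c$ by a subscript $c$.

If $\lambda_cy_c\le3$, convexity gives $y\ge y_c-3x$. With Eq.~(\ref{pref}),
\begin{equation}
\alpha^2\Gamma\le e^{-x}\,\Gamma_c\le e^{b-N}\le e^{-G(0)} .
\end{equation}
Otherwise $\lambda_c>3/y_c\ge3/y_s$. Equations~(\ref{pbh}) and (\ref{pref})
then give
\begin{equation}
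y_c\ge N_c-b+\ln A_c\ge L-uD .
\label{yc}
\end{equation}
Since $N_c=uN_s+(1-u)N$, convexity of $\ln y$ implies
$y_c\le y_s^{\,u}\,y^{1-u}$. Equivalently, $y\ge y_ce^{-rw}$ with
$r=\ln(y_s/y_c)$ and $w=u/(1-u)$. The derivative of $(1+w)e^{-rw}$ with respect
to $w$ is $e^r(1-s)e^{-s}$, where $s=r(1+w)$, and this is at least $-e^{r-2}$.
Thus $(1+w)e^{-rw}\ge1-e^{r-2}w$, which gives
\begin{equation}
y\ge(1-u)\,y_c-u\,y_s/e^2 .
\label{three}
\end{equation}
Combining Eqs.~(\ref{yc}) and (\ref{three}), we find
$-\ln(\alpha^2\Gamma)\ge4uD+y\ge G(u)$, as claimed. Finally,
$\partial G/\partial N=(1+u)^2\ge1$ at fixed $u$, so
$\Phi(N)\ge\Phi(N_1)+N-N_1$. Integrating Eq.~(\ref{emit}) proves
Eq.~(\ref{ceiling2}).

For a scale-invariant spectrum, the cosmic microwave background (CMB) limits
$f_{\rm PBH}$ far below one. The idea that long modes modulate the relics of
the walls is used in Refs.~\cite{Kitajima,Kasai}. We need a form of it that is
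uniform in $\theta_0$. Let $U(\theta_0+\chi)$ be the density of PBHs from walls
with $N\le N_c$, in units of the mean dark matter density, in a region of size
$1/k$. Here $\chi$ is the sum of the longer modes, with
$\langle\chi^2\rangle=N_k\delta\theta_e^2$ and $N_k=\ln(k/H_0)$. A mode $k$
changes the density by $U'\delta\theta$, so the isocurvature spectrum obeys
$\mathcal P_S\ge\delta\theta_e^2\langle U'^2\rangle$. Misalignment and the
remnants of lighter walls also increase toward the maximum of $V$, and can only
add to $|U'|$. The Cauchy--Schwarz inequality and Gaussian integration by parts
give
\begin{equation}
\langle U'^2\rangle\ge\frac{\langle\chi U'\rangle^2}{\langle\chi^2\rangle}
=\langle\chi^2\rangle
\left(\frac{\partial^2f_{\rm PBH}}{\partial\theta_0^2}\right)^2 .
\end{equation}
In Eq.~(\ref{rice}) we now have $A\simeq(2N)^{-1/2}$, $y\propto1/N$, and
\begin{equation}
\delta\theta_e^2\,\frac{\partial^2\Gamma}{\partial\theta_0^2}
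=\frac{2y-1}{N}\,\Gamma .
\end{equation}
For $y>1/2$ the coefficient is positive and decreases with $N$. It is larger
still for the more distant maxima of $V$, so there is no cancellation, even at
$\theta_0=0$. Whatever mass is assigned to the PBHs of each e-fold, we obtain
\begin{equation}
\mathcal P_S(k)\ge N_k\left(\frac{2y_c-1}{N_c}\right)^2f_{\rm PBH}^2
\qquad(y_c>1/2).
\label{iso}
\end{equation}

\section{Numerical Results and Discussions}

The NANOGrav strain amplitude $2.4\times10^{-15}$, at the reference slope
$\gamma=13/3$~\cite{NG}, corresponds to
$h^2\Omega_{\rm GW}(f)=3.6\times10^{-9}(f/f_{\rm yr})^{2/3}$. Between $2$ and
$28$~nHz the integrated energy is
\begin{equation}
h^2\Omega_{\rm PTA}\simeq4\times10^{-9}.
\label{data}
\end{equation}
The emission of walls peaks near $2\pi k$ and falls at higher
wavenumbers~\cite{HKS}. A spectrum that rises up to $10$~nHz or beyond must
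therefore come from $N\gtrsim22$. We take $N_1=22$, for which
$1+z_1=3.7\times10^{11}$ and $k_1/2\pi=1.2$~nHz, and also show $N_1=21$.

The galaxies fitted in Ref.~\cite{Guo} have stellar masses near
$10^{10}M_\odot$ and a density of order $10^{-5}\,{\rm Mpc}^{-3}$. Their halos
weigh about $10^{11}M_\odot$ or more. A seed binds roughly
$(1+z_{\rm eq})/(1+z)\simeq400$ times its own mass by that
time~\cite{LiuBromm}, so they require $M_s\gtrsim10^8M_\odot$. We also consider
lighter seeds, which are relevant for the JWST black holes.

Table~\ref{tab} evaluates the two ceilings for $B=1$. For scale-invariant
fluctuations the walls fall short of Eq.~(\ref{data}) by a factor
$10^4/(\eta B)$, whether or not they make seeds. For any log-concave spectrum
and $N_1=22$, they fall short by more than $2500/\eta$ if they seed the massive
galaxies, and by $300/\eta$ if they supply seeds of $10^6M_\odot$. For seeds of
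$10^5M_\odot$ our bound is no longer decisive.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$M_s/M_\odot$ & $N_s$ & $y_s$ & $N_1=22$ & $N_1=21$\\
\hline
\multicolumn{5}{|c|}{Scale-invariant spectrum, Eq.~(\ref{ceiling1})}\\
\hline
any & -- & -- & $3.2\times10^{-13}$ & $8.7\times10^{-13}$\\
\hline
\multicolumn{5}{|c|}{Any log-concave spectrum, Eq.~(\ref{ceiling2})}\\
\hline
$10^8$ & 14.56 & 28.6 & $1.5\times10^{-12}$ & $4.0\times10^{-12}$\\
$10^7$ & 15.71 & 32.0 & $2.0\times10^{-12}$ & $1.2\times10^{-11}$\\
$10^6$ & 16.86 & 35.5 & $1.3\times10^{-11}$ & $3.3\times10^{-10}$\\
$10^5$ & 18.02 & 38.9 & $1.0\times10^{-9}$ & $5.5\times10^{-8}$\\
\hline
\end{tabular}
\caption{Upper limits on $h^2\Omega_{\rm GW}/\eta$, summed over all
frequencies, for $B=1$ and $n_s=10^{-5}\,{\rm Mpc}^{-3}$. The PTA signal is
$4\times10^{-9}$. For $B>1$ the entries grow at most in proportion to $B$.}
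\label{tab}
\end{table}

In the scale-invariant case, high-frequency emission from later walls does not
fill the gap. Suppose that a fraction at most $\xi k/q$ of the radiated energy
lies above the wavenumber $q$, as for a $1/f$ tail~\cite{HKS}. By
Eq.~(\ref{perefold}), each later e-fold adds at most $\xi$ times the ceiling to
the band $q\ge k_1$. The 18 e-folds down to equality add
$6\times10^{-11}\eta$ for $\xi=10$. For general spectra we rely instead on the
rising slope of the data, which a falling tail cannot reproduce.

The disagreement with Ref.~\cite{Guo} has two causes. First, its GW spectrum
comes from Ref.~\cite{SER}, whose Eqs.~(26) and (37) integrate a constant
luminosity per wall down to $z=0$. Those integrals are dominated by
$z\lesssim1$, long after the walls have collapsed or pinched off. Second, the
fit does not impose Eq.~(\ref{pbh}). Its two benchmarks have $N_c=24.1$ and
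$27.6$, where Eq.~(\ref{rice}) gives $\Gamma\simeq4\times10^{-5}$ and
$9\times10^{-5}$. The values allowed for $B=1$ are $9\times10^{-10}$ and
$3\times10^{-11}$. Both benchmarks overproduce black holes by many orders of
magnitude, so the ALP couplings inferred from them are not supported by these
data.

The Planck limit on uncorrelated isocurvature,
$\beta_{\rm iso}<0.038$~\cite{Planck}, corresponds to
$\mathcal P_S<8.3\times10^{-11}$. As usual, we apply it to the ensemble
spectrum. At $k=0.002\,{\rm Mpc}^{-1}$, where $N_k=2.2$, Eq.~(\ref{iso}) gives
\begin{equation}
f_{\rm PBH}\lesssim6\times10^{-6}\,\frac{N_c}{2y_c-1}.
\label{fbound}
\end{equation}
For $B=1$, Eq.~(\ref{pbh}) requires $y_c\ge N_c-3.32-\frac12\ln2N_c$. This
makes $2y_c-1\ge N_c$ for $N_c\ge11$, and hence $f_{\rm PBH}<10^{-5}$. Taking
$c=1$ and returning to Eq.~(\ref{ceiling1}) with $B=10^{-5}$, we find
\begin{equation}
h^2\Omega_{\rm GW}\lesssim2\times10^{-17}\,\eta
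\label{final}
\end{equation}
for $N_1=22$. With $p=2$ this also holds for $N_c<11$, since then
$\alpha^2<e^{-44}$. The range $N_c<11$ corresponds to PBHs above
$10^{11}M_\odot$. There Eq.~(\ref{fbound}) gives $f_{\rm PBH}<10^{-4}$ for any
dilute wall gas with $y_c\ge1$. The fractions $10^{-2}$ to one found in
Ref.~\cite{Faria} without a potential bias are thus excluded by the
isocurvature of the PBHs themselves.

The concavity assumption in Eq.~(\ref{ceiling2}) cannot be dropped. Let
$\Sigma^2$ stay on a plateau with $y=y_s$ from $N_s$ to $N_c\simeq22$, and then
rise by a factor of about 30 within one e-fold. Equations~(\ref{pbh}) and
(\ref{seed}) can then both hold, while walls become common at $\alpha=e^{-2}$.
Equation~(\ref{emit}) allows the PTA amplitude if
$\eta\Gamma\gtrsim5\times10^{-3}$ at that epoch. We do not claim that such a
spectrum gives a viable model, which would require simulating the resulting
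network and treating its decay products. Our bounds also do not cover a
potential bias~\cite{biased}, a time-dependent tension, walls nucleated by
tunneling~\cite{tunnel}, or late mergers of PBHs~\cite{mergers}.

\section{Conclusion}

We have bounded the GW signal of inflation-seeded ALP walls under two physical
assumptions: the emission limit of Eq.~(\ref{emit}), and the collapse of walls
that dominate their Hubble patch. For scale-invariant fluctuations, the
abundance of light walls is controlled by that of the heavy ones, independently
of the details of wall formation. The signal then lies four orders of magnitude
below the PTA data for all ALP parameters. With the standard level-surface
description of the walls and the CMB isocurvature limit, the gap is eight
orders. In the same description, no log-concave spectrum can supply both the
PTA signal and the seeds above $10^6M_\odot$ invoked for the JWST observations.
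A common origin in such walls would need one feature in the spectrum at the
seed scale and a separate, steep rise near $10^6\,{\rm Mpc}^{-1}$.

\section*{Data availability}
No data were generated. All numbers follow from the displayed formulas and the
cited measurements.

\end{document}
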